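\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bH}{\mathbb H}
\newcommand{\bV}{\mathbb V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\RPA}{\mathrm{RPA}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

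\begin{document}

\title[A central limit theorem for fermion pairs]
{A central limit theorem for fermion pairs and the random phase approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To leading order, the pair correlations of $N$ fermions are those of a mixture of BCS states. Reuvers proved this law of large numbers and left open the central limit theorem for the pair operators. We prove the central limit theorem for ground states of pair Hamiltonians with a nondegenerate condensate. The covariance is that of Anderson's random phase approximation. We also obtain the correlation energy and a uniform spectral gap. The errors are $O(N^{-1/2})$, uniformly in the number of orbitals and in the size of the one-body term.
\end{abstract}

\maketitle

\section{Introduction}

In 1957, Bardeen, Cooper and Schrieffer \cite{BCS} described a superconductor by a trial state in which the electrons condense in pairs. A year later, Anderson \cite{An} treated the small oscillations around this state as bosons. His method, the (quasiparticle) random phase approximation or RPA, has become a standard tool in condensed matter and nuclear physics \cite{RS}. It predicts that the collective pair operators have Gaussian fluctuations, and it corrects the BCS energy by a zero-point energy.

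At leading order, the exactness of BCS theory for mean-field interactions goes back to Bogoliubov \cite{Bo} and is now known in great generality \cite{BP}. Recently Reuvers \cite{Re}, extending an argument of Parekh \cite{Pa}, found a form of it which applies to every state and does not depend on the number of orbitals. To be precise, let $B(g)$ annihilate a pair with normalized wave function $g\in\wedge^2\fh$, and let $B^\#$ stand for $B$ or $B^*$. For each unit vector $\psi\in\wedge^N\fh$ he constructed a probability measure $\mu_\psi$ on BCS states such that
\begin{equation}\label{eq-LLN}
\Big\langle\psi,\prod_{j=1}^l\frac{B^\#(g_j)}{\sqrt N}\,\psi\Big\rangle
=\int\prod_{j=1}^l\frac{\varphi(B^\#(g_j))}{\sqrt N}\,d\mu_\psi(\varphi)+O(N^{-1}).
\end{equation}
He also considered the \emph{pair Hamiltonians}
\begin{equation}\label{eq-H}
H=\dG(\tau)+NP,
\end{equation}
where $\dG(\tau)$ is any one-body operator and $P$ is a number-conserving polynomial in operators $N^{-1/2}B^\#(g)$, and showed that BCS theory gives their ground state energy up to $O(1)$.

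Formula \eqref{eq-LLN} is a law of large numbers. The central limit theorem for the fluctuations of the pair operators is stated as open in \cite[Section I]{Re}. These fluctuations carry an energy of order one, which is exactly the size of the error in the known energy estimate.

The corresponding order is understood in several other settings. For bosons, Bogoliubov's approximation was justified in \cite{Se,LNSS}, and a central limit theorem for ground states was proved in \cite{RaS}. For repulsive Fermi gases, the RPA around the Fermi sea was established in \cite{BNPSS,CHN}. For product states and permutation invariant spin systems, see \cite{GVV,MW}. For the reduced BCS model, Richardson \cite{Ri} derived an expansion of the energy from the Bethe ansatz equations, without error estimates; see also \cite{YBA}. A general pair Hamiltonian has neither permutation symmetry nor a Bethe ansatz. Moreover, its ground state has a fixed particle number and so is not close to any single condensed BCS state.

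\medskip

In this paper we prove the central limit theorem for ground states. We work with \emph{observables}: number-conserving polynomials $F$ in normalized pair operators and normalized one-body operators. The \emph{symbol} $F[\varphi]$ is obtained by replacing each of these operators by its expectation in the BCS state $\varphi$. The polynomial $P$ in \eqref{eq-H} may be any self-adjoint observable. We assume that the BCS energy has a minimizer $\Omega$ which contains a macroscopic condensate and is unique and nondegenerate up to its phase. When this holds with a constant $K$, we call $(H,\Omega)$ \emph{$K$-stable} (Definition \ref{def-stable}). The RPA assigns to the fluctuation
\[ \delta F:=\sqrt N\,(F-F[\Omega]) \]
a linear boson field $w_F$, and it assigns to $H$ a Gaussian state $\langle\,\cdot\,\rangle_\RPA$ of these fields.

\begin{theorem}\label{thm-A}
Let $(H,\Omega)$ be $K$-stable, let $N\ge N_0(K)$ be even, and let $\psi$ be a normalized ground state of $H$ on $\wedge^N\fh$. For all observables $F_1,\dots,F_l$ of size at most $K$,
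\[
\big|\ip{\psi}{\delta F_1\cdots\delta F_l\,\psi}-\langle w_{F_1}\cdots w_{F_l}\rangle_\RPA\big|\le C(K,l)\,N^{-1/2}.
\]
\end{theorem}

By the method of moments, a self-adjoint $\delta F$ converges in distribution to a centered normal law along every sequence of systems for which $\langle w_F^2\rangle_\RPA$ converges. For example, the number $B^*(g)B(g)$ of pairs in the state $g$ has Gaussian fluctuations on the scale $\sqrt N$.

Applying Theorem \ref{thm-A} along a deformation of $H$, we determine the term of order one in the energy.

\begin{theorem}\label{thm-B}
Under the same hypotheses, the two lowest eigenvalues of $H$ on $\wedge^N\fh$, counted with multiplicity, satisfy $\lambda_1-\lambda_0\ge c(K)>0$ and
\[
\Big|\lambda_0-\ip{\Omega}{H\Omega}-\frac12\Big(\sum_n\omega_n-\tr\cA\Big)\Big|\le C(K)\,N^{-1/2}.
\]
Here $\omega_n$ are the RPA frequencies and $\cA$ is the Tamm--Dancoff matrix, both defined in Section \ref{subsec-RPA}.
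\end{theorem}

The constants depend neither on $\dim\fh$ nor on $\tau$. The hypotheses are of the kind which a central limit theorem needs, and are stronger than those of \eqref{eq-LLN}. The size of an observable includes the Lindeberg-type requirement that its pair wave functions have singular values $O(N^{-1/2})$; for a pair confined to two orbitals, $B^*(g)B(g)$ is just a projection. Stability excludes critical points and coexisting phases. We make no claim about those cases, about the normal phase, or about positive temperature.

\subsection{Organization of the paper}
Section \ref{sec-pair} introduces the Hamiltonians and their RPA. Section \ref{sec-overlap} presents the maximal overlap argument of Parekh and Reuvers in the form we need. In Section \ref{sec-proto} we treat Hamiltonians whose RPA conserves the number of bosons, for which that argument turns out to be sharp to order one. The main theorems are proved in Section \ref{sec-main} and applied to the reduced BCS model. The proofs use estimates on fluctuation operators, which are established in Section \ref{sec-fluct}.

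\begin{convention}
The following conventions are in force.
\begin{enumerate}
\item[{\rm (i)}] $\fh$ is finite-dimensional, $K\ge1$, and $N$ is even and large in terms of $K$.
\item[{\rm (ii)}] The constants $C$, $c$ and those in $O(\cdot)$ depend only on $K$ and on indicated indices.
\item[{\rm (iii)}] Inner products are antilinear in the first variable. For a unit vector $\varphi$ we write $\varphi(X)=\ip{\varphi}{X\varphi}$.
\end{enumerate}
\end{convention}

\section{Pair Hamiltonians}\label{sec-pair}

This section fixes our notation for BCS states and defines the RPA. For the standard facts on BCS states we refer to \cite{BLS,RS}.

\subsection{BCS states}
Let $a_i,a_i^*$ be the annihilation and creation operators on $\wedge\fh$, let $\dG(k)=\sum k_{ij}a_i^*a_j$, and let $\cN=\dG(1)$. We regard $g\in\wedge^2\fh$ as an antisymmetric matrix, with $\|g\|^2=\sum_{i<j}|g_{ij}|^2$ and $B^*(g)=\sum_{i<j}g_{ij}a_i^*a_j^*$. Its operator norm $\|g\|_\op$ is the maximum of $|\ip{e\wedge e'}{g}|$ over orthonormal $e,e'$. Set
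\[ \|g\|_*:=\|g\|+\sqrt N\,\|g\|_\op . \]
For a \emph{quadratic operator} $L=c+\dG(k)+B^*(g)+B(g')$, set
\[ |L|:=N^{-1}|c|+\|k\|_\op+N^{-1/2}(\|g\|_*+\|g'\|_*). \]
The relations
\begin{equation}\label{eq-comm}
[\dG(k),B^*(g)]=B^*(kg+gk^T),\qquad [B(g'),B^*(g)]=\ip{g'}{g}-\dG(gg'^*)
\end{equation}
show that $|[L,L']|\le C|L||L'|$.

A \emph{BCS state} $\varphi$ is the image of the vacuum under a product of unitaries $e^{iL}$ with $L$ quadratic and self-adjoint. Conjugating the $a_i$ by this product gives quasiparticle operators $\alpha_i$ with $\alpha_i\varphi=0$. We write $A^*(f)$, $A(f)$, $D(k)$ for the operators $B^*(f)$, $B(f)$, $\dG(k)$ formed from the $\alpha_i$. Let $\cG_N$ be the set of BCS states with $\varphi(\cN)=N$.

By the Bloch--Messiah theorem \cite{BM}, any other BCS state is, up to a phase,
\begin{equation}\label{eq-BM}
\varphi'=U\varphi=\prod_p\big(\cos\vartheta_p+\sin\vartheta_p\,A^*(e_p\wedge e_p')\big)\varphi,\qquad U=e^{A^*(\zeta)-A(\zeta)},
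\end{equation}
where $\zeta=\sum\vartheta_p\,e_p\wedge e_p'$, the vectors $e_p,e_p'$ are orthonormal, and $0\le\vartheta_p\le\pi/2$. Put
\[
d(\varphi,\varphi')^2:=\varphi'(D(1))=2\sum\sin^2\vartheta_p,\qquad z:=\sum\sin\vartheta_p\cos\vartheta_p\,e_p\wedge e_p'.
\]
Then $d$ is a multiple of the Hilbert--Schmidt distance between the generalized density matrices, so it satisfies the triangle inequality. Comparing with the vacuum gives $d\le2\sqrt N$ on $\cG_N$. Clearly $\|\zeta\|,\|z\|\le Cd$ and $|\ip{\varphi}{\varphi'}|\le e^{-d^2/4}$. We also recall that $e^{A^*(f)}\varphi$ is a multiple of a BCS state and has norm at most $e^{\|f\|^2/2}$.

\begin{lemma}\label{lem-frame}
Let $\varphi,\varphi'\in\cG_N$ be as in \eqref{eq-BM}, let $d=d(\varphi,\varphi')$, and let $|L|\le1$.
\begin{enumerate}
\item We have $\varphi(L)=O(N)$ and
\[ \xi:=N^{-1/2}(L-\varphi(L))=A^*(f)+A(f')+N^{-1/2}D(k) \]
with $\|f\|_*,\|f'\|_*,\|k\|_\op=O(1)$. Conversely, if $f,f',k$ obey these bounds, then $|\sqrt N(A^*(f)+A(f'))+D(k)|=O(1)$.
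\item If $L$ is expanded at $\varphi'$, with the quasiparticles $U\alpha_iU^*$, then $f$ and $f'$ change by $O(N^{-1/2}d)$ in norm.
\item $\varphi'(\xi)=\ip{z}{f}+\ip{f'}{z}+O(N^{-1/2}d^2)=O(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $(a,a^*)$ and $(\alpha,\alpha^*)$ are related by a unitary block matrix whose off-diagonal blocks have Hilbert--Schmidt norm $\varphi(\cN)^{1/2}=\sqrt N$. The new coefficients of $L$ are sums of products of $k$, $g$ or $g'$ with two blocks, so their operator norms are $O(1)$. Each term of a pair coefficient contains $g$, $g'$ or an off-diagonal block, and thus has Hilbert--Schmidt norm $O(\sqrt N)$. Each new constant term is a trace containing two such factors. The inverse transformation has the same form. This proves (1).

In (2), the coefficient matrix of $L$, of operator norm $O(1)$, is conjugated by a unitary matrix at Hilbert--Schmidt distance $O(\|\zeta\|)$ from the identity. Part (3) follows from \eqref{eq-BM}.
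\end{proof}

\subsection{Observables}
A \emph{letter} is an operator $x=L/N$, where $L$ is quadratic, $|L|\le1$, and $[\cN,L]=qL$ for a \emph{charge} $q\in\{0,\pm2\}$. Thus $N^{-1/2}B(g)$ is a letter if $\|g\|_*\le1$.

\begin{definition}
An \emph{observable} $F$ is a formal linear combination of words in letters, each word having total charge zero. It has \emph{size} at most $K$ if the words have length at most $K$ and the absolute values of the coefficients sum to at most $K$. Its \emph{symbol} $F[\varphi]$ is obtained by replacing each letter $x$ by $\varphi(x)$.
\end{definition}

We use the same notation for an observable and for the operator it defines. Self-adjointness is understood formally. Symbols are invariant under the \emph{gauge transformations} $\varphi\mapsto e^{i\theta\cN}\varphi$.

Number the occurrences of letters in $F$ as $x_i=L_i/N$, increasing from left to right in each word. Let $F_i$ and $F_{ij}$ be the partial derivatives of the symbol with respect to the numbers $\varphi(x_i)$, and let $\xi_i,f_i,f_i'$ be attached to $L_i$ by Lemma \ref{lem-frame}. For $\varphi\in\cG_N$, substituting $x_i=\varphi(x_i)+N^{-1/2}\xi_i$ gives
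\begin{equation}\label{eq-expand}
F=F[\varphi]+N^{-1/2}\sum_iF_i[\varphi]\,\xi_i+N^{-1}\sum_{i<j}F_{ij}[\varphi]\,\xi_i\xi_j+\cdots .
\end{equation}
If $F$ has size $O(1)$, the absolute values of the coefficients of degree $l$ sum to $O(N^{-l/2})$.

Let $H$ be as in \eqref{eq-H}, with $\tau$ Hermitian and $P$ a self-adjoint observable. Its BCS energy is $\cE(\varphi):=\varphi(\dG(\tau))+NP[\varphi]$.

\begin{definition}\label{def-stable}
Let $\Omega\in\cG_N$, and put $d(\varphi):=\min_\theta d(e^{i\theta\cN}\Omega,\varphi)$. The pair $(H,\Omega)$ is \emph{$K$-stable} if $P$ has size at most $K$ and
\begin{enumerate}
\item[(S1)] $\Omega((\cN-N)^2)\ge N/K$;
\item[(S2)] $\cE(\varphi)-\cE(\Omega)\ge d(\varphi)^2/K$ for all $\varphi\in\cG_N$.
\end{enumerate}
\end{definition}

Writing $\Omega=\prod_p(u_p+v_pa_p^*a_{p'}^*)|0\rangle$ with $u_p,v_p\ge0$, we have
\begin{equation}\label{eq-sigma}
\Omega((\cN-N)^2)=2\sigma,\qquad \sigma:=2\sum u_p^2v_p^2\le N.
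\end{equation}
So (S1) says that the condensate contains a number of pairs of order $N$.

\subsection{The random phase approximation}\label{subsec-RPA}
Fix a $K$-stable pair $(H,\Omega)$. Unless another state is specified, quasiparticles and derivatives of symbols refer to $\Omega$. Write
\[ \nu:=N^{-1/2}(\cN-N)=A^*(y)+A(y)+N^{-1/2}D(k). \]
Then $\|y\|_*=O(1)$, and $\|y\|^2\ge1/K$ by (S1). Let $\fk$ be the orthogonal complement of $y$ in $\wedge^2\fh$.

The vector $\zeta$ in \eqref{eq-BM} is a local coordinate on the manifold of BCS states. In this coordinate $\cG_N$ is a hypersurface with tangent space $\operatorname{Re}\ip{y}{\zeta}=0$, and the gauge orbit of $\Omega$ has tangent $iy$. Since $\Omega$ minimizes $\cE$ on $\cG_N$, there is a real Lagrange multiplier $\mu$ such that $T:=\dG(\tau)-\mu(\cN-N)$ satisfies
\begin{equation}\label{eq-stat}
T+L_P=\text{const}+D(E),\qquad L_P:=\sum_iP_iL_i,
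\end{equation}
with $E$ Hermitian. Note that $|L_P|=O(1)$. From now on we take $H=T+NP$, which changes nothing on $\wedge^N\fh$ or on $\cG_N$. We call any Hamiltonian of this form satisfying \eqref{eq-stat} \emph{stationary}. Put $\fE f:=Ef+fE^T$ on $\wedge^2\fh$.

Let $b(f),b^*(f)$ be bosonic annihilation and creation operators over $\wedge^2\fh$. A \emph{field} is an operator $w=b^*(f)+b(f')$; we put $\|w\|=\|f\|+\|f'\|$ and $\|w\|_*=\|f\|_*+\|f'\|_*$. For $\xi$ as in Lemma \ref{lem-frame}, let $\hat\xi:=b^*(f)+b(f')$. Then $\Omega([\xi_i,\xi_j])=[\hat\xi_i,\hat\xi_j]$. Define
\[
\Lambda_F:=\sum_iF_i\,\hat\xi_i,\qquad \bH:=\dG_b(\fE)+\sum_{i<j}P_{ij}:\!\hat\xi_i\hat\xi_j\!:\,,
\]
where $\dG_b$ is the bosonic second quantization and the colons denote normal ordering. By Lemma \ref{lem-frame}(3), $\Lambda_F$ encodes the differential of $\sqrt N F[\varphi]$ at $\Omega$. In particular it depends only on the symbol.

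\begin{lemma}\label{lem-bracket}
Let $H$ be stationary and $F$ an observable. Expanded by the Leibniz rule, $G:=[H,F]$ is an observable with $G[\Omega]=0$ and $\Lambda_G=[\bH,\Lambda_F]$. Moreover $[\hat\nu,\Lambda_F]=0$ and $[\bH,\hat\nu]=0$.
\end{lemma}

\begin{proof}
We have
\[ \sqrt N\,G[\varphi]=\sum_jF_j[\varphi]\;\varphi\Big(\Big[T+\sum_iP_i[\varphi]L_i,\ \xi_j\Big]\Big). \]
At $\Omega$ the last factor is $\Omega([D(E),\xi_j])=0$. Hence $G[\Omega]=0$, and to first order in $\zeta$ the right-hand side equals
\[ \sum_jF_j\Big(\varphi([D(E),\xi_j])+\sum_{i,l}P_{il}\,\varphi(\xi_l)\,[\hat\xi_i,\hat\xi_j]\Big). \]
By \eqref{eq-comm} this corresponds to $[\bH,\Lambda_F]$.

If $q_i$ is the charge of $x_i$, then $\sum q_iF_i[\varphi]\varphi(x_i)=0$ for all $\varphi$. At $\Omega$ this reads $[\hat\nu,\Lambda_F]=0$. Applied to $P$, it shows that the symbol of $[H,\cN/N]$ vanishes, whence $[\bH,\hat\nu]=0$.
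\end{proof}

Thus the variable conjugate to $\hat\nu$ occurs neither in $\Lambda_F$ nor in $\bH$. We can therefore write
\begin{equation}\label{eq-reduce}
\Lambda_F=w_F+c_F\,\hat\nu,\qquad \bH=\bH_\fk+\hat\nu\,(b^*(h)+b(h))+\kappa:\!\hat\nu^2\!:\,,
\end{equation}
where $w_F$ is a field over $\fk$, $h\in\fk$, and $\bH_\fk$ is a normal ordered quadratic operator over $\fk$. This defines $w_F$. For $F$ of size $O(1)$ we have $\|w_F\|_*,c_F=O(1)$.

The $b^*b^*$ part of $\bH$ is $\sum_{i<j}P_{ij}b^*(f_i)b^*(f_j)$. Decomposing the $f_i$ along $y$ and $\fk$, we find that $\kappa,\|h\|_*=O(1)$. After polarization, we also find that the $b^*b^*$ and $bb$ terms of $\bH_\fk$ add up to
\begin{equation}\label{eq-V}
\bV=\sum_jc_j\big(b^*(p_j)^2+b(p_j)^2\big),\qquad p_j\in\fk,\ \ \|p_j\|_*\le1,\ \ c_j\ge0,\ \ \sum_jc_j\le C.
\end{equation}

Let $\bH[z]$ be the result of replacing $b(f)$ by $\ip{f}{z}$ and $b^*(f)$ by $\ip{z}{f}$. With $z_\fk$ the projection of $z$ to $\fk$, \eqref{eq-reduce} gives
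\begin{equation}\label{eq-proj}
\bH[z]=\bH_\fk[z_\fk]+O(|\ip{y}{z}|\,\|z\|).
\end{equation}

\begin{lemma}\label{lem-taylor}
Let $\varphi\in\cG_N$ be obtained from $\Omega$ as in \eqref{eq-BM}, and let $d=d(\Omega,\varphi)$.
\begin{enumerate}
\item If $H$ is stationary and $P$ has size $O(1)$, then
\[ \cE(\varphi)-\cE(\Omega)=\bH[z]+\sum_p\ip{e_p\wedge e_p'}{\fE\,e_p\wedge e_p'}\sin^4\vartheta_p+O(N^{-1/2}d^3). \]
\item If $d=d(\varphi)$, then $\ip{y}{z}=O(N^{-1/2}d^2)$.
\item If $(H,\Omega)$ is $K$-stable, then $\bH_\fk[f]\ge2\|f\|^2/K$ for $f\in\fk$, and $\fE\ge1/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Taylor's formula, \eqref{eq-stat} and Lemma \ref{lem-frame}(3), the left-hand side is
\[ \varphi(D(E))+\bH[z]-\ip{z}{\fE z}+O(N^{-1/2}d^3). \]
The numbers $\varphi(D(E))$ and $\ip{z}{\fE z}$ are the sums of $\ip{e_p\wedge e_p'}{\fE\,e_p\wedge e_p'}$ with the weights $\sin^2\vartheta_p$ and $\sin^2\vartheta_p\cos^2\vartheta_p$, respectively.

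(2) The real part is estimated by $\varphi(\nu)=0$ and Lemma \ref{lem-frame}(3). Minimality in $\theta$ gives $\varphi([D(1),\nu])=0$. As $[D(1),\nu]=2A^*(y)-2A(y)$, the imaginary part vanishes.

(3) Take a curve $\varphi_t$ in $\cG_N$ through $\Omega$ with tangent $f\in\fk$. By (1), $\cE(\varphi_t)-\cE(\Omega)=t^2\bH_\fk[f]+o(t^2)$. Since $f$ is orthogonal to the gauge orbit, $d(\varphi_t)^2=2t^2\|f\|^2+o(t^2)$. So (S2) gives the first claim.

The lowest eigenvalue of $\fE$ has a unit eigenvector $f=e\wedge e'$. Its inner products with $y$, $f_i$ and $f_i'$ are $O(N^{-1/2})$. Hence $\ip{f}{\fE f}=\bH[f]+O(N^{-1})\ge2/K-O(N^{-1/2})$ by \eqref{eq-proj}.
\end{proof}

By (3), $\bH_\fk$ is a finite system of harmonic oscillators. Let $\omega_n>0$ be its frequencies and $\langle\,\cdot\,\rangle_\RPA$ its ground state. Let $\cA$ be the coefficient matrix of the $b^*b$ part of $\bH$; its diagonal entry in the direction $y$ is $2\kappa\|y\|^2$. The usual formula for the zero-point energy gives
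\begin{equation}\label{eq-ERPA}
E_\RPA:=\ip{\Omega}{H\Omega}-\kappa\|y\|^2+\inf\operatorname{spec}\bH_\fk
=\ip{\Omega}{H\Omega}+\frac12\Big(\sum_n\omega_n-\tr\cA\Big).
\end{equation}

\section{Maximal overlaps}\label{sec-overlap}

Here we turn inequalities between symbols into inequalities between operators. The method, and Proposition \ref{prop-gard} up to its formulation, are due to Parekh \cite{Pa} and Reuvers \cite[Theorem 2]{Re}. We give the proofs because we shall need the second-order term explicitly.

\medskip

On the even part of $\wedge\fh$, let $\|\psi\|_\infty$ be the maximum of $|\ip{\varphi}{\psi}|$ over all BCS states $\varphi$, and let $\|\cdot\|_1$ be the dual norm. Both norms are invariant under the unitaries $e^{iL}$, and BCS states have $\|\varphi\|_1\le1$. We write $O_1(\cdot)$ for errors measured in $\|\cdot\|_1$.

Applying Cauchy's formula to $e^{A^*(t_1g_1+\dots+t_lg_l)}\varphi$ on the unit polydisc, for unit vectors $g_j$, we obtain by homogeneity
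\begin{equation}\label{eq-cauchy}
\|A^*(g_1)\cdots A^*(g_l)\varphi\|_1\le C_l\,\|g_1\|\cdots\|g_l\|.
\end{equation}

\begin{lemma}\label{lem-Hphi}
For $\varphi\in\cG_N$, with all quantities taken at $\varphi$, there is $r\in\wedge^2\fh$ such that
\[
H\varphi=\cE(\varphi)\varphi+A^*(r)\varphi+\sum_{i<j}P_{ij}[\varphi]\big(\ip{f_i'}{f_j}+A^*(f_i)A^*(f_j)\big)\varphi+O_1(N^{-1/2}).
\]
If $\varphi=\Omega$ and $H$ is stationary, we may take $r=0$.
\end{lemma}

\begin{proof}
In a product of $l$ operators $\xi_i$ applied to $\varphi$, move the operators $A$ and $D$ to the right by \eqref{eq-comm}. Then \eqref{eq-cauchy} shows that the product has $\|\cdot\|_1\le C_l$. Now insert \eqref{eq-expand}. The terms of degree at most one, together with the one-body term, give $\cE(\varphi)\varphi+A^*(r)\varphi$ exactly. The terms of degree two give the displayed sum up to $O_1(N^{-1/2})$, and the remaining terms are $O_1(N^{-1/2})$.
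\end{proof}

\begin{proposition}\label{prop-gard}
Let $0\ne\psi\in\wedge^N\fh$, and let $\varphi$ be a BCS state with $|\ip{\varphi}{\psi}|=\|\psi\|_\infty$. Then $\varphi\in\cG_N$, and $\ip{A^*(f)\varphi}{\psi}=0$ for all $f$. Consequently every Hamiltonian \eqref{eq-H} with $P$ of size $O(1)$, stable or not, satisfies
\[ H\ge\min_{\cG_N}\cE-C\quad\text{on }\wedge^N\fh. \]
\end{proposition}

\begin{proof}
The overlap of $\psi$ with $e^{t(A^*(f)-A(f))}\varphi$ has maximal modulus at $t=0$. Using this for $f$ and $if$ gives the orthogonality. Since $\cN\varphi=\varphi(\cN)\varphi+A^*(f)\varphi$ for some $f$, pairing with $\psi$ gives $\varphi(\cN)=N$. If $H\psi=\lambda\psi$, pairing Lemma \ref{lem-Hphi} with $\psi$ gives $\lambda=\cE(\varphi)+O(1)$.
\end{proof}

For upper bounds we use the projection $\Psi$ of $\Omega$ to $\wedge^N\fh$.

\begin{lemma}\label{lem-proj}
We have $\|\Psi\|_\infty\le C\ip{\Omega}{\Psi}$, and
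\[ \lambda_0\le\frac{\ip{\Omega}{H\Psi}}{\ip{\Omega}{\Psi}}\le\cE(\Omega)+C. \]
\end{lemma}

\begin{proof}
In the state $\Omega$, the variable $\cN/2$ is a sum of independent Bernoulli variables, with integer mean $N/2$ and variance at most $N/2$. An integer mean of such a sum is its mode \cite{Da}. So Chebyshev's inequality gives $\ip{\Omega}{\Psi}\ge cN^{-1/2}$.

Put $\Omega_\theta=e^{i\theta\cN}\Omega$. Computing in each pair of orbitals, we find $d(\Omega_\theta,\Omega_{\theta'})^2=4\sigma\sin^2(\theta-\theta')$. Given a BCS state $\varphi$, let $\Omega_{\theta_0}$ be a closest point of the orbit. Then $d(\varphi,\Omega_\theta)\ge\frac12d(\Omega_{\theta_0},\Omega_\theta)$, and therefore
\[
|\ip{\varphi}{\Psi}|\le\int_0^{2\pi}|\ip{\varphi}{\Omega_\theta}|\frac{d\theta}{2\pi}\le\int_0^{2\pi}e^{-\sigma\sin^2\theta/4}\frac{d\theta}{2\pi}\le CN^{-1/2}.
\]
This proves the first claim. The quotient in the statement is the Rayleigh quotient of $\Psi$, and it is estimated by Lemma \ref{lem-Hphi} at $\Omega$.
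\end{proof}

\section{Prototype: the case $\bV=0$}\label{sec-proto}

We first prove Theorem \ref{thm-B} when $\bH_\fk$ conserves the number of bosons. The general case will be deformed to this one in Section \ref{sec-main}.

\begin{theorem}\label{thm-proto}
If $(H,\Omega)$ is $K$-stable and $\bV=0$, then $\lambda_0=E_\RPA+O(N^{-1/2})$ and $\lambda_1-\lambda_0\ge c$.
\end{theorem}

\begin{proof}
Here $\inf\operatorname{spec}\bH_\fk=0$. By \eqref{eq-reduce}, the $b^*b^*$ part of $\bH$ is $b^*(y)b^*(h')$, where $h'=h+\kappa y$ and $\ip{y}{h'}=\kappa\|y\|^2$.

Let $\varphi=U\Omega\in\cG_N$ be as in \eqref{eq-BM}, put $d=d(\Omega,\varphi)$, and use the quasiparticles $U\alpha_iU^*$. In Lemma \ref{lem-Hphi}, replace $P_{ij}[\varphi]$, $f_i$, $f_i'$ by their values at $\Omega$. By Lemma \ref{lem-frame} and \eqref{eq-cauchy}, this costs $O_1(N^{-1/2}d)$. Since the operators $A^*$ commute, the sum becomes $(m_0+A^*(y)A^*(h'))\varphi$, with a number $m_0$ independent of $\varphi$. Taking $\varphi=\Omega$ shows that $m_0=\ip{\Omega}{H\Omega}-\cE(\Omega)+O(N^{-1/2})$. Expanding $\nu$ at $\varphi$ in the same way, we get
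\[ \nu A^*(h')\varphi=\big(A^*(y)A^*(h')+\kappa\|y\|^2\big)\varphi+O_1(N^{-1/2}(1+d)). \]
Altogether,
\begin{equation}\label{eq-key}
(H-E_\RPA)\varphi=(\cE(\varphi)-\cE(\Omega))\varphi+A^*(r)\varphi+\nu A^*(h')\varphi+O_1(N^{-1/2}(1+d)).
\end{equation}

Let $0\ne\psi\in\wedge^N\fh$, so that $\nu\psi=0$. Pairing \eqref{eq-key} at $\varphi=\Omega$ with $\psi$ gives
\begin{equation}\label{eq-atOmega}
|\ip{\Omega}{(H-E_\RPA)\psi}|\le CN^{-1/2}\|\psi\|_\infty.
\end{equation}
Next let $\varphi$ have maximal overlap with $\psi$. After a gauge transformation we may assume $d=d(\varphi)$. Then Proposition \ref{prop-gard} and (S2) give
\begin{equation}\label{eq-atmax}
\operatorname{Re}\frac{\ip{\varphi}{(H-E_\RPA)\psi}}{\ip{\varphi}{\psi}}\ge\frac{d^2}{2K}-CN^{-1/2}.
\end{equation}
Applying \eqref{eq-atmax} to a ground state gives the lower bound on $\lambda_0$. Applying \eqref{eq-atOmega} to $\Psi$ and using Lemma \ref{lem-proj} gives the upper bound.

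We turn to the gap. Differentiating $e^{t(A^*(\zeta)-A(\zeta))}\Omega$ in $t$ and using \eqref{eq-cauchy}, we get $\|\varphi-\Omega\|_1\le Cd$. Hence \eqref{eq-atmax} provides $\eta=\eta(K)>0$ such that
\begin{equation}\label{eq-half}
\|(H-\lambda_0)\psi\|_\infty\le\eta\|\psi\|_\infty\quad\Longrightarrow\quad|\ip{\Omega}{\psi}|\ge\tfrac12\|\psi\|_\infty.
\end{equation}
Suppose that $\lambda_1-\lambda_0\le\eta$, and let $\psi_0,\psi_1$ be orthonormal eigenvectors for these eigenvalues. Choose $\psi\ne0$ in their span with $\ip{\Omega}{\psi}=0$. The vector $(H-\lambda_0)\psi$ is a multiple of $\psi_1$, to which \eqref{eq-half} applies. By \eqref{eq-atOmega},
\[
\|(H-\lambda_0)\psi\|_\infty\le2|\ip{\Omega}{(H-\lambda_0)\psi}|=2|\ip{\Omega}{(H-E_\RPA)\psi}|\le CN^{-1/2}\|\psi\|_\infty.
\]
So \eqref{eq-half} applies to $\psi$ as well, which contradicts $\ip{\Omega}{\psi}=0$.
\end{proof}

\section{Main results: the general case}\label{sec-main}

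We now prove the two theorems of the introduction, using three results from Section \ref{sec-fluct}. In this section and the next, fields are over $\fk$ unless stated otherwise, and $\cL w:=[\bH_\fk,w]$.

\smallskip

Section \ref{sec-fluct} attaches to each field $w=b^*(f)+b(f')$ an operator $\Phi(w)=\sqrt N F_w$. It is linear in $w$, depends on $\Omega$ but not on $H$, and satisfies $\Phi(w)^*=\Phi(w^*)$. If $\|w\|_*=O(1)$, then $F_w$ is an observable of size $O(1)$. Its expansion \eqref{eq-expand} at $\Omega$ has no constant term, and its linear term is $N^{-1/2}(A^*(f)+A(f'))$. We also introduce \emph{tame} operators on $\wedge^N\fh$ and prove the following.

\begin{enumerate}
\item[(T1)] A product of $l$ tame operators, applied to a normalized eigenvector of $H$ with eigenvalue at most $\lambda_0+1$, has norm at most $C_l$ (Proposition \ref{prop-moments}).
\item[(T2)] If $F$ has size $O(1)$ and $\|w\|_*,\|w'\|_*=O(1)$, then the operators
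\begin{gather*}
\Phi(w),\qquad \sqrt N\big(\delta F-\Phi(w_F)\big),\\
\sqrt N\big([\Phi(w),\Phi(w')]-[w,w']\big),\qquad \sqrt N\big([H,\Phi(w)]-\Phi(\cL w)\big)
\end{gather*}
are tame (Proposition \ref{prop-fields}).
\item[(T3)] $\cL$ is diagonalizable with real nonzero eigenvalues. If $w=w_-+w_+$ is the splitting according to their signs, then $\|e^{t\cL}w_-\|_*\le C(1+t)e^{-t/K}\|w\|_*$ for $t\ge0$ (Proposition \ref{prop-modes}).
\end{enumerate}

Since $\cL(w^*)=-(\cL w)^*$, we have $(w_+)^*=(w^*)_-$.

\subsection{The central limit theorem}
We shall need the result also for eigenvectors slightly above the ground state.

\begin{theorem}[Theorem \ref{thm-A}]\label{thm-CLT}
Let $(H,\Omega)$ be $K$-stable, and let $\psi\in\wedge^N\fh$ be a normalized eigenvector of $H$ with eigenvalue $\lambda\le\lambda_0+\frac1{2K}$. For observables $F_1,\dots,F_l$ of size $O(1)$,
\[ \ip{\psi}{\delta F_1\cdots\delta F_l\,\psi}=\langle w_{F_1}\cdots w_{F_l}\rangle_\RPA+O_l(N^{-1/2}). \]
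\end{theorem}

\begin{proof}
Let $\|w\|_*=O(1)$, and put $w_t=e^{t\cL}w_-$ and $v(t)=e^{-t(H-\lambda)}\Phi(w_t)\psi$. Then
\[ v'(t)=e^{-t(H-\lambda)}\big(\Phi(\cL w_t)-[H,\Phi(w_t)]\big)\psi. \]
We have $\|e^{-t(H-\lambda)}\|\le e^{t/2K}$ on $\wedge^N\fh$. By (T1)--(T3) and linearity in $w_t$, it follows that $v(t)\to0$ and $\|v'(t)\|\le CN^{-1/2}(1+t)e^{-t/2K}$. Integration gives
\begin{equation}\label{eq-annih}
\|\Phi(w_-)\psi\|\le CN^{-1/2},\qquad \|\Phi(w_+)^*\psi\|\le CN^{-1/2},
\end{equation}
the second bound being the first one for $w^*$.

Write $w_j=w_{F_j}$. By (T1) and (T2), we may replace each $\delta F_j$ by $\Phi(w_j)$. By \eqref{eq-annih}, we may then replace $w_1$ by $(w_1)_-$. Commute $\Phi((w_1)_-)$ to the right by (T2), and use \eqref{eq-annih} once more. This yields
\[
\Big\langle\psi,\prod_{i=1}^l\Phi(w_i)\,\psi\Big\rangle=\sum_{j=2}^l[(w_1)_-,w_j]\,\Big\langle\psi,\prod_{i\ne1,j}\Phi(w_i)\,\psi\Big\rangle+O_l(N^{-1/2}).
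\]
The fields $w_-$ lower the energy of $\bH_\fk$, so they annihilate its ground state. Hence the RPA moments satisfy the same recursion without error, and induction on $l$ completes the proof.
\end{proof}

\subsection{The energy and the gap}

\begin{theorem}[Theorem \ref{thm-B}]\label{thm-energy}
If $(H,\Omega)$ is $K$-stable, then $\lambda_0=E_\RPA+O(N^{-1/2})$ and $\lambda_1-\lambda_0\ge c$.
\end{theorem}

\begin{proof}
With the notation of \eqref{eq-V}, put $\beta_j=\Phi(b(p_j))$ and
\[
V=\sum_jc_j(\beta_j^{*2}+\beta_j^2),\qquad W=\frac1N\sum_jc_j\,\beta_j^{*2}\beta_j^2,\qquad H_s=H+s(\rho W-V)
\]
for $0\le s\le1$, where $\rho=\rho(K)>0$ will be chosen below. Both $V/N$ and $W/N$ are self-adjoint observables of size $O(1)$. By \eqref{eq-expand}, $\beta_j$ is $A(p_j)$ plus terms of higher degree in the $\xi_i$, with coefficients of total modulus $O(N^{-1/2})$. Hence $H_s$ is stationary with the same $E$, its RPA Hamiltonian is $\bH-s\bV$, and
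\begin{equation}\label{eq-const}
\ip{\Omega}{H_s\Omega}=\ip{\Omega}{H\Omega}+O(N^{-1/2}).
\end{equation}

First we show that $(H_s,\Omega)$ is $K'$-stable, with $K'$ depending only on $K$. The BCS energy $\cE_s$ is affine in $s$ and $\cE_s(\Omega)=\cE(\Omega)$, so it suffices to check (S2) for $s=1$. Let $\varphi\in\cG_N$, and choose the gauge so that $d:=d(\varphi)=d(\Omega,\varphi)$. For $f\in\fk$,
\[ (\bH_\fk-\bV)[f]=\tfrac12\big(\bH_\fk[f]+\bH_\fk[if]\big)\ge\|f\|^2/K. \]
The symbol of $W$ is nonnegative. Applying Lemma \ref{lem-taylor} and \eqref{eq-proj} to $H-V$, and using $\fE\ge1/K$, we therefore get
\[
\cE_1(\varphi)-\cE(\Omega)\ge\frac1K\Big(\|z\|^2+\sum_p\sin^4\vartheta_p\Big)-CN^{-1/2}d^3=\frac{d^2}{2K}-CN^{-1/2}d^3,
\]
with $C$ independent of $\rho$. This is at least $d^2/4K$ if $d^2\le\eta N$, for a suitable $\eta=\eta(K)>0$.

For $d^2\ge\eta N$, let $t_j$ be the symbol of $\beta_j$. The symbol of $\rho W-V$ is at least
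\[ \sum_jc_j\big(\rho|t_j|^4/N-2|t_j|^2\big)\ge-CN/\rho. \]
Choose $\rho$ with $C/\rho\le\eta/2K$. Then (S2) for $H$ gives $\cE_1(\varphi)-\cE(\Omega)\ge d^2/2K$. Thus $(H_s,\Omega)$ is $K'$-stable.

Next we compare eigenvalues. Let $\lambda_n(s)$ be the eigenvalues of $H_s$ on $\wedge^N\fh$ in increasing order, and let $\epsilon(s)=\inf\operatorname{spec}(\bH_\fk-s\bV)$. By first-order perturbation theory, $\epsilon'(s)$ is minus the expectation of $\bV$ in the RPA state of $H_s$. The functions $\lambda_n(s)$ are continuous and piecewise analytic. For all but finitely many $s$, there is a normalized eigenvector $\psi$ for $\lambda_n(s)$ with $\lambda_n'(s)=\ip{\psi}{(\rho W-V)\psi}$. So Theorem \ref{thm-CLT} for $H_s$ gives
\begin{equation}\label{eq-FH}
\lambda_n'(s)=\epsilon'(s)+O(N^{-1/2})\qquad\text{whenever }\lambda_n(s)\le\lambda_0(s)+\tfrac1{2K'}.
\end{equation}

Theorem \ref{thm-proto} applies to $H_1$, and $\epsilon(1)=0$. Integrating \eqref{eq-FH} for $n=0$ and using \eqref{eq-const}, we obtain
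\[ \lambda_0(0)=\ip{\Omega}{H\Omega}-\kappa\|y\|^2+\epsilon(0)+O(N^{-1/2})=E_\RPA+O(N^{-1/2}). \]
Finally, \eqref{eq-FH} shows that $\min\{\lambda_1(s)-\lambda_0(s),\frac1{2K'}\}$ has derivative $O(N^{-1/2})$ almost everywhere. At $s=1$ it is at least some $c>0$, so at $s=0$ it is at least $c/2$.
\end{proof}

\subsection{The reduced BCS model}
Let $\dim\fh=2m$ and
\[
H=\sum_{p=1}^m\varepsilon_p(a_p^*a_p+a_{p'}^*a_{p'})-G\,S^*S,\qquad S=\sum_{p=1}^ma_{p'}a_p.
\]
Put $\eta_p=\varepsilon_p-\mu$ and $E_p=(\eta_p^2+\Delta^2)^{1/2}$, where $\mu$ and $\Delta$ solve the gap and number equations
\[ G\sum_p\frac1{2E_p}=1,\qquad\sum_p\Big(1-\frac{\eta_p}{E_p}\Big)=N. \]
Let $\Omega$ be the BCS state with $u_p^2-v_p^2=\eta_p/E_p$. The energy formula below is the first correction in Richardson's expansion \cite{Ri,YBA}.

\begin{corollary}
Assume that $m\le KN$, $K^{-1}\le GN\le K$, $|\varepsilon_p|,|\mu|\le K$ and $\Delta\ge1/K$. Then Theorems \ref{thm-A} and \ref{thm-B} apply. In particular, the ground state moments of $N^{-3/2}(S^*S-\Delta^2/G^2)$ are those of a centered normal law up to $O_l(N^{-1/2})$, and
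\[
\lambda_0=\cE(\Omega)+\sum_{n=1}^{m-1}\sqrt{x_n^2+\Delta^2}-\sum_{p=1}^mE_p+\frac G2(m-N)+O(N^{-1/2}),
\]
where the $x_n$ are the roots of $r(x)=\sum_pE_p^{-1}\prod_{q\ne p}(x-\eta_q)$.
\end{corollary}

\begin{proof}
We have $|S|=O(1)$, $\Omega(S)=\Delta/G$ and $\Delta\le Gm/2\le C$. Condition (S1) holds since $2\sigma=\sum\Delta^2/E_p^2$ and $m\ge N/2$.

Let $\varphi\in\cG_N$, and choose the gauge so that $\varphi(S)=\Delta'/G$ with $0\le\Delta'\le C$. Since $T-\Delta(S+S^*)=\text{const}+D(E)$ with $E\ge\Delta$, we have
\[ \cE(\varphi)-\cE(\Omega)=\varphi(D(E))-(\Delta'-\Delta)^2/G\ge\Delta\,d(\varphi)^2-KN(\Delta'-\Delta)^2. \]
On the other hand, $\cE(\varphi)=\varphi(T-\Delta'(S+S^*))+\Delta'^2/G$. Bound the operator here by its lowest eigenvalue $\mu N+\sum(\eta_p-E_p')$, where $E_p'=(\eta_p^2+\Delta'^2)^{1/2}$. The gap equation then gives
\[ \cE(\varphi)-\cE(\Omega)\ge\sum_p\frac{(E_p'-E_p)^2}{2E_p}\ge cN(\Delta'-\Delta)^2. \]
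A convex combination of the two bounds is (S2), with a constant depending only on $K$.

Only the bosons $b_p$ of the quasiparticle pairs $(p,p')$ interact, and the others cancel in \eqref{eq-ERPA}. The fluctuation of $S$ corresponds to $\sum(u_p^2b_p-v_p^2b_p^*)$. Hence $\ip{\Omega}{H\Omega}=\cE(\Omega)-G\sum v_p^4$, and on these modes $\tr\cA=\sum(2E_p-G(u_p^4+v_p^4))$. With $b_p=(q_p+i\pi_p)/\sqrt2$, the classical Hamiltonian is
\[ \sum_pE_p(q_p^2+\pi_p^2)-\frac G2\Big(\sum_p\frac{\eta_pq_p}{E_p}\Big)^2-\frac G2\Big(\sum_p\pi_p\Big)^2. \]
This is a perturbation of rank two. By the gap equation, its characteristic equation is
\[ \omega^2\big((\omega^2-4\Delta^2)I_0^2-I_1^2\big)\prod_p(4E_p^2-\omega^2)=0, \]
where
\[ I_0=\sum_p\frac1{2E_p(4E_p^2-\omega^2)},\qquad I_1=\sum_p\frac{\eta_p}{E_p(4E_p^2-\omega^2)}. \]
For $\omega^2=4(x^2+\Delta^2)$, the left-hand side is a nonzero multiple of $\omega^2r(x)r(-x)$. The factor $\omega^2$ belongs to $\hat\nu$, so $\omega_n=2(x_n^2+\Delta^2)^{1/2}$. It remains to insert these values in \eqref{eq-ERPA} and use $\sum(u_p^4-v_p^4)=m-N$.
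\end{proof}

\section{Fluctuation operators}\label{sec-fluct}

This section proves (T1)--(T3), using only Sections \ref{sec-pair} and \ref{sec-overlap}. The quasiparticle operators of $\Omega$ do not preserve $\wedge^N\fh$. We repair this by measuring every phase relative to that of the condensate.

\subsection{The number of excitations}
Let $\cM=D(1)$. By Lemma \ref{lem-frame}, $|\cM|=O(1)$. Its decomposition according to charge is
\[ \cM=\cM_0-\sigma(R+R^*),\qquad R:=\frac2\sigma\sum_pu_pv_p\,a_{p'}a_p, \]
with $\sigma$ as in \eqref{eq-sigma}. By (S1), $R$ is an $O(1)$ multiple of a letter. Moreover $\Omega(R)=1$. By \eqref{eq-stat} we have $[T,\cM]=-[L_P,\cM]$. Commutation with $T$ preserves charges, so
\begin{equation}\label{eq-TR}
|[T,\cM_0]|=O(1),\qquad|N[T,R]|=O(1),
\end{equation}
however large $T$ may be.

Define
\[ \fn_0:=\cM_0-\sigma(R^*R+1)+\sigma(R^*R-1)^2. \]
Then $\fn_0/N$ is a self-adjoint observable of size $O(1)$. The expansion of $\fn_0$ at $\Omega$ has no constant term, and its linear term is $D(1)$. Thus $\fn_0$ is a stationary Hamiltonian without one-body term. If $\varphi\in\cG_N$ and $t=|\varphi(R)|$, then $d(\varphi)^2=\varphi(\cM_0)-2\sigma t$, and hence
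\begin{equation}\label{eq-nsymbol}
\fn_0[\varphi]=d(\varphi)^2+\sigma\big((t^2-1)^2-(t-1)^2\big)\ge d(\varphi)^2.
\end{equation}
By Proposition \ref{prop-gard}, we can choose $C$ so that $\fn:=\fn_0+C\ge1$ on $\wedge^N\fh$.

\begin{definition}
An operator $X$ on $\wedge^N\fh$ is \emph{tame} if $\|\fn^{j-1/2}X\fn^{-j-1/2}\|\le C_j$ for all integers $j\ge0$.
\end{definition}

\begin{lemma}\label{lem-tame}
Let $G$ be an observable of size $O(1)$ with $G[\Omega]=0$. Then $\sqrt N\,G$ is tame. If in addition $w_G=0$, then $NG$ is tame and $|NG[\varphi]|\le Cd(\varphi)^2$ on $\cG_N$.
\end{lemma}

\begin{proof}
Suppose that $w_G=0$. By \eqref{eq-reduce}, $\sum G_i\xi_i=c_G\nu+N^{-1/2}D(k)$ with $\|k\|_\op=O(1)$. Let $\varphi\in\cG_N$, in a gauge with $d(\Omega,\varphi)=d(\varphi)$. Since $\varphi(\nu)=0$, Taylor's formula and Lemma \ref{lem-frame}(3) give
\[ NG[\varphi]=\varphi(D(k))+O(d(\varphi)^2)=O(d(\varphi)^2). \]

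For the bounds with $j=0$, we may take $G$ self-adjoint. If $w_G=0$, then by \eqref{eq-nsymbol} the symbols of $C\fn_0\pm NG$ are nonnegative on $\cG_N$, and Proposition \ref{prop-gard} gives $\pm NG\le C\fn$. If only $G[\Omega]=0$, this applies to $G^2$, and $\pm2\sqrt N\,G\le1+NG^2\le C\fn$.

By Lemma \ref{lem-bracket} for $\fn_0$, the observable $[\fn_0,G]$ has size $O(1)$ and inherits either hypothesis on $G$. The bounds for all $j$ now follow by induction from the identity
\[ \fn^{j+1/2}X\fn^{-j-3/2}=\fn^{j-1/2}X\fn^{-j-1/2}+\fn^{j-1/2}[\fn_0,X]\,\fn^{-j-3/2}.\qedhere \]
\end{proof}

\begin{proposition}\label{prop-moments}
Let $\psi\in\wedge^N\fh$ be a normalized eigenvector of $H$ with eigenvalue $\lambda\le\lambda_0+1$. Then $\|\fn^{l+1/2}\psi\|\le C_l$ for all integers $l\ge0$. In particular {\rm (T1)} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-tame} and (S2), $\fn_0[\varphi]\le C(\cE(\varphi)-\cE(\Omega))$ on $\cG_N$. Proposition \ref{prop-gard} and Lemma \ref{lem-proj} then give $\fn\le C(H-\lambda)+C$.

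By \eqref{eq-TR}, $[H,\fn_0/N]$ has size $O(1)$. So $X:=[H,\fn]$ is tame, by Lemmas \ref{lem-bracket} and \ref{lem-tame}. Since $(H-\lambda)\fn^l\psi=[H,\fn^l]\psi$, we obtain
\begin{align*}
\|\fn^{l+1/2}\psi\|^2&\le C\|\fn^l\psi\|^2+C\sum_{j=0}^{l-1}\big|\ip{\fn^l\psi}{\fn^jX\fn^{l-1-j}\psi}\big|\\
&\le C_l\,\|\fn^{l+1/2}\psi\|\,\|\fn^{l-1/2}\psi\|.
\end{align*}
The first claim follows by induction, starting from $\|\fn^{-1/2}\psi\|\le1$. For tame $X_1,\dots,X_l$ we have $\|\fn^{1/2}X_1\cdots X_l\psi\|\le C_l\|\fn^{l+1/2}\psi\|$, which gives (T1).
\end{proof}

\subsection{Fields at fixed particle number}
Let $L$ be a quadratic operator with components $L_0,L_+,L_-$ of charges $0,2,-2$. Put $m(L)=\frac12\Omega(L_++L_-)$ and
\[ \widetilde L:=L_0+L_+R+R^*L_--m(L)(R^*R-1). \]
This is linear in $L$ and compatible with adjoints. If $|L|=O(1)$, then $\widetilde L/N$ is an observable of size $O(1)$.

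For a field $w=b^*(f)+b(f')$ over $\wedge^2\fh$, let $L_w=\sqrt N(A^*(f)+A(f'))$. By Lemma \ref{lem-frame}, $|L_w|\le C\|w\|_*$. For $w$ over $\fk$, define
\[ F_w:=\widetilde{L_w}/N,\qquad\Phi(w):=\sqrt N\,F_w. \]
For $L=L_w$ we have $\Omega([\cN,L])=N[\hat\nu,w]=0$, so that $\Omega(L_+)=\Omega(L_-)=m(L)$. Therefore the terms linear in $R-1$ and $R^*-1$ cancel in the expansion of $\widetilde L$ at $\Omega$. The constant term is $\Omega(L)=0$ and the linear term is $L$, as stated in Section \ref{sec-main}. In particular $\Lambda_{F_w}=w$.

Let $\cL_0w:=[\dG_b(\fE),w]=b^*(\fE f)-b(\fE f')$. By the definition of $\bH$ and \eqref{eq-reduce},
\[ \cL w-\cL_0w=\sum_{i,l}P_{il}\,[\hat\xi_i,w]\,\hat\xi_l-[b^*(h)+b(h),w]\,\hat\nu. \]
Consequently
\begin{equation}\label{eq-smooth}
\|\cL w-\cL_0w\|_*\le C\|w\|.
\end{equation}

\begin{proposition}\label{prop-fields}
Statement {\rm (T2)} holds.
\end{proposition}

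\begin{proof}
The first two operators are tame by Lemma \ref{lem-tame}, applied to $F_w$ and to $F-F[\Omega]-F_{w_F}$. By the Leibniz rule, $[\Phi(w),\Phi(w')]=N[F_w,F_{w'}]$ is an observable of size $O(1)$, and its symbol at $\Omega$ is $[w,w']$. So the third operator is tame as well.

For the fourth operator, put $G=[H,F_w]-F_{\cL w}$. By Lemma \ref{lem-bracket} and \eqref{eq-reduce}, $G[\Omega]=0$ and $\Lambda_G=[\bH,w]-\cL w$ is a multiple of $\hat\nu$. Thus $w_G=0$. It remains to rewrite $G$, without changing its symbol, as an observable of size $O(1)$.

The term $[NP,F_w]$ has size $O(1)$. For the one-body term, with $L=L_w$, we have
\[
[T,\widetilde L]=\widetilde{[T,L]}+L_+[T,R]+[T,R^*]L_--m(L)[T,R^*R]+m([T,L])(R^*R-1).
\]
By \eqref{eq-stat}, $\Omega([T,L_\pm])=-\Omega([L_P,L_\pm])=O(N)$. Together with \eqref{eq-TR}, this shows that the last four terms are $N$ times observables of size $O(1)$. Finally,
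\[ [T,L_w]-L_{\cL w}=L_{\cL_0w-\cL w}-[L_P,L_w] \]
has $|\cdot|=O(1)$ by \eqref{eq-smooth}. So $\widetilde{[T,L_w]}/N-F_{\cL w}$ has size $O(1)$ once its terms are combined. We have only used linearity in the letters, which preserves symbols. Hence $NG$ is tame by Lemma \ref{lem-tame}.
\end{proof}

\subsection{Positive and negative frequencies}

\begin{proposition}\label{prop-modes}
Statement {\rm (T3)} holds.
\end{proposition}

\begin{proof}
Choose an orthonormal basis of $\fk$, and write
\[ \bH_\fk=\sum\cA_{ab}b_a^*b_b+\tfrac12\sum\big(\mathcal B_{ab}b_a^*b_b^*+\overline{\mathcal B}_{ab}b_ab_b\big). \]
Represent the field $\sum(f_ab_a^*-g_ab_a)$ by the vector $(f,g)$. Then
\[
\cL=JQ,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}\cA&\mathcal B\\\overline{\mathcal B}&\overline{\cA}\end{pmatrix}.
\]
Here $Q\ge1/K$ by Lemma \ref{lem-taylor}, and $\|\mathcal B\|_\op\le C$ by \eqref{eq-V}. So the block diagonal part $Q_0$ of $Q$ satisfies $cQ_0\le Q\le CQ_0$, and it commutes with $J$.

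The matrix $\cL$ is self-adjoint for both of the inner products defined by $Q$ and by $JQ^{-1}J$. Its eigenvalues have modulus at least $1/K$. Let $\chi$ be a function bounded by $1$ on the spectrum. Then $\chi(\cL)$ is a contraction for both inner products, so that $\|Q_0^{\pm1/2}\chi(\cL)Q_0^{\mp1/2}\|\le C$. The three lines theorem gives $\|\chi(\cL)\|\le C$. In particular, $w_t:=e^{t\cL}w_-$ satisfies
\[ \|w_t\|\le Ce^{-t/K}\|w\|\qquad(t\ge0). \]

We now pass to the norm $\|\cdot\|_*$. Since $\fE\ge1/K$, the operator $e^{-t\fE}$ sends a decomposable unit vector $e\wedge e'$ to the decomposable vector $e^{-tE}e\wedge e^{-tE}e'$, of norm at most $e^{-t/K}$. Hence $\|e^{-t\fE}f\|_*\le e^{-t/K}\|f\|_*$.

Write $w_t=b^*(f_t)+b(f_t')$. By \eqref{eq-smooth},
\[ \dot f_t=\fE f_t+r_t,\qquad\dot f_t'=-\fE f_t'+r_t',\qquad\|r_t\|_*+\|r_t'\|_*\le Ce^{-t/K}\|w\|. \]
Since $f_t$ is bounded, we have
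\[ f_t=-\int_t^\infty e^{-(s-t)\fE}r_s\,ds,\qquad f_t'=e^{-t\fE}f_0'+\int_0^te^{-(t-s)\fE}r_s'\,ds. \]
The first formula gives $\|f_t\|_*\le Ce^{-t/K}\|w\|$. Applying this at $t=0$ to $w^*$, we see that the annihilation part of $w_+$ has $\|\cdot\|_*\le C\|w\|$. As $w_-=w-w_+$, it follows that $\|f_0'\|_*\le C\|w\|_*$. The second formula now gives $\|f_t'\|_*\le C(1+t)e^{-t/K}\|w\|_*$.
\end{proof}

\begin{thebibliography}{BNPSS}

\bibitem[An]{An} P. W. Anderson, \emph{Random-phase approximation in the theory of superconductivity}, Phys. Rev. \textbf{112} (1958), 1900--1916.

\bibitem[BLS]{BLS} V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.

\bibitem[BCS]{BCS} J. Bardeen, L. N. Cooper and J. R. Schrieffer, \emph{Theory of superconductivity}, Phys. Rev. \textbf{108} (1957), 1175--1204.

\bibitem[BNPSS]{BNPSS} N. Benedikter, P. T. Nam, M. Porta, B. Schlein and R. Seiringer, \emph{Correlation energy of a weakly interacting Fermi gas}, Invent. Math. \textbf{225} (2021), 885--979.

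\bibitem[BM]{BM} C. Bloch and A. Messiah, \emph{The canonical form of an antisymmetric tensor and its application to the theory of superconductivity}, Nucl. Phys. \textbf{39} (1962), 95--106.

\bibitem[Bo]{Bo} N. N. Bogoliubov, \emph{On some problems of the theory of superconductivity}, Physica \textbf{26} (1960), S1--S16.

\bibitem[BP]{BP} J.-B. Bru and W. de Siqueira Pedra, \emph{Non-cooperative equilibria of Fermi systems with long range interactions}, Mem. Amer. Math. Soc. \textbf{224} (2013), no. 1052.

\bibitem[CHN]{CHN} M. R. Christiansen, C. Hainzl and P. T. Nam, \emph{The random phase approximation for interacting Fermi gases in the mean-field regime}, Forum Math. Pi \textbf{11} (2023), e32.

\bibitem[Da]{Da} J. N. Darroch, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. \textbf{35} (1964), 1317--1321.

\bibitem[GVV]{GVV} D. Goderis, A. Verbeure and P. Vets, \emph{Non-commutative central limits}, Probab. Theory Related Fields \textbf{82} (1989), 527--544.

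\bibitem[LNSS]{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. \textbf{68} (2015), 413--471.

\bibitem[MW]{MW} C. Manai and S. Warzel, \emph{The spectral gap and low-energy spectrum in mean-field quantum spin systems}, Forum Math. Sigma \textbf{11} (2023), e112.

\bibitem[Pa]{Pa} O. Parekh, \emph{Improved classical optimization of fermionic Hamiltonians beyond Gaussian states}, arXiv:2610.12844.

\bibitem[RaS]{RaS} S. Rademacher and B. Schlein, \emph{Central limit theorem for Bose--Einstein condensates}, J. Math. Phys. \textbf{60} (2019), 071902.

\bibitem[Re]{Re} R. Reuvers, \emph{A quantitative de Finetti theorem for fermion pairs}, arXiv:2612.22877.

\bibitem[Ri]{Ri} R. W. Richardson, \emph{Pairing in the limit of a large number of particles}, J. Math. Phys. \textbf{18} (1977), 1802--1811.

\bibitem[RS]{RS} P. Ring and P. Schuck, \emph{The Nuclear Many-Body Problem}, Springer, 1980.

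\bibitem[Se]{Se} R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons}, Comm. Math. Phys. \textbf{306} (2011), 565--578.

\bibitem[YBA]{YBA} E. A. Yuzbashyan, A. A. Baytin and B. L. Altshuler, \emph{Finite-size corrections for the pairing Hamiltonian}, Phys. Rev. B \textbf{71} (2005), 094505.

\end{thebibliography}

\end{document}
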